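\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\mgl}{\mathfrak{gl}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\msp}{\mathfrak{sp}}
\newcommand{\mso}{\mathfrak{so}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\vac}{|0\rangle}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SGr}{\mathrm{SGr}}
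\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{On degenerate affine Grassmannians of types $A$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degenerate affine Grassmannian of a simple Lie algebra is the closure of an orbit of an abelian group in the projectivized PBW graded basic module. Feigin, Finkelberg and Reineke described it for $\msl_2$. For $\msl_n$ they conjectured that the PBW graded basic module embeds into the semi-infinite wedge space, and they left the description of the orbit closure open. We prove the conjecture for all $n$, together with its symplectic version. We then show that the degenerate affine Grassmannian of $\msl_n$ consists of the points of the Sato Grassmannian that are stable under one operator and isotropic for one alternating $n$-form.
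\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\g$ be a complex simple Lie algebra and let $L(\g)$ be the basic module of the affine algebra $\widehat\g$. The PBW filtration turns $L(\g)$ into a cyclic module $L^a(\g)$ over the abelian Lie algebra with underlying space $\g\otimes t^{-1}\bC[t^{-1}]$. The corresponding abelian group acts on $\bP(L^a(\g))$. The closure of the orbit of the highest weight line is the \emph{degenerate affine Grassmannian} $\Gr^a(\g)$, introduced by Feigin, Finkelberg and Reineke \cite{FFR}.

The finite-dimensional counterparts of $\Gr^a(\g)$ are Feigin's degenerate flag varieties \cite{F3}. In types $A$ and $C$ they admit descriptions in terms of linear algebra \cite{F4,FFL}, and these descriptions are the basis of the links with quiver Grassmannians and Schubert varieties \cite{CFR,CL}. Much less is known in the affine case. The paper \cite{FFR} describes $\Gr^a(\msl_2)$. It also studies an ind-variety $\Gr^a(\mgl_n)$, which is defined directly inside the Sato Grassmannian and not through the PBW filtration (see \cite{Pu} for the flag version). For $\msl_n$ with $n\ge3$ two problems are left open there:
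\begin{itemize}
\item realize $L^a(\msl_n)$ inside the semi-infinite wedge space;
\item identify the ind-variety $\Gr^a(\msl_n)$.
\end{itemize}
We solve both of them.

Let $W=\bC^n$, $n\ge 2$, and split $V=W[t,t^{-1}]$ into $V^+=W[t]$ and $V^-=t^{-1}W[t^{-1}]$. For $v\in V$ we write $v=v^++v^-$. An element $A\in\mgl_n\otimes t^{-1}\bC[t^{-1}]$ gives a finite rank operator
\[
p(A):V\to V,\qquad v\mapsto (Av^+)^- .
\]
These operators commute and act on the semi-infinite wedge space $\cF$ of $V$. For a subspace $\fa\subset\mgl_n$, let $\widetilde L(\fa)\subset\cF$ be the space generated from the vacuum by the operators $p(A)$ with $A\in\fa\otimes t^{-1}\bC[t^{-1}]$. In Section \ref{Modules} we prove the following statement, conjectured in \cite[\S2.3]{FFR} for $\msl_n$ and in \cite[\S4]{FFR} for the symplectic algebras.

\begin{thm}\label{A}
Let $\g=\msl_n$, or let $n$ be even and $\g=\msp_n\subset\mgl_n$. Then the cyclic modules $L^a(\g)$ and $\widetilde L(\g)$ are isomorphic.
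\end{thm}

The proof also computes the character. Order the set $\Pi_n=\{1,\dots,n\}^2$ by declaring $(i,j)\le(k,l)$ if $i\le k$ and $j\le l$, and put
\[
\Pi(\msl_n)=\Pi_n\setminus\{(1,1)\},\qquad \Pi(\msp_n)=\{(i,j)\in\Pi_n:\ i+j\ge n+1\}.
\]

\begin{cor}\label{B}
For $\g$ as in Theorem \ref{A} one has
\[
\ch L^a(\g)=\sum_{r\in\bN^{\Pi(\g)}}u^{\sum_\alpha r_\alpha}\,e^{\wt r}\,
\frac{q^{\sum_{\alpha\le\beta}r_\alpha r_\beta}}{\prod_\alpha (q)_{r_\alpha}} .
\]
\end{cor}
Here $u$ records the PBW degree, $q$ records the energy, $(q)_m=(1-q)\cdots(1-q^m)$, and $\wt r$ is the restriction of $\sum r_{ij}(\varepsilon_i-\varepsilon_j)$ to the diagonal Cartan subalgebra of $\g$.

Theorem \ref{A} places $\Gr^a(\g)$ inside the Sato Grassmannian $\SGr\subset\bP(\cF)$. To describe the image for $\g=\msl_n$, we use an operator $T$ and an alternating $n$-form $\tau$ on $V$:
\begin{equation}\label{Ttau}
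Tv=tv^++(tv^-)^-,\qquad
\tau(v_1,\dots,v_n)=\Res\sum_{i=1}^n\det(v_1^+,\dots,v_{i-1}^+,v_i^-,v_{i+1}^+,\dots,v_n^+),
\end{equation}
where $\Res$ is the coefficient of $t^{-1}$. The condition $TU\subset U$ is the one that defines $\Gr^a(\mgl_n)$ in \cite{FFR}. In Section \ref{Geometry} we prove

\begin{thm}\label{C}
For every $n\ge2$,
\[
\Gr^a(\msl_n)=\SGr\cap\bP\big(\widetilde L(\msl_n)\big)=\{U\in\SGr:\ TU\subset U,\ \tau|_U=0\}.
\]
\end{thm}
These are equalities of closed subsets of $\bP(\cF)$. The first one is a degenerate analogue of the description of the ordinary affine Grassmannian as a linear section of $\SGr$, see \cite{MWY}. On the open cell the condition $\tau|_U=0$ says that a matrix has trace zero. On the boundary it is neither weaker nor stronger than the naive trace condition (Examples \ref{ex1} and \ref{ex2}).

Let us explain how this relates to earlier work. The presentation of $L^a(\g)$ by the coefficients of squared root currents goes back to Feigin \cite{F1,F2}, and Corollary \ref{B} for $\msl_2$ is in \cite{F1}. In vertex algebra terms this presentation is the classical freeness of $L(\g)$. It was proved for $\msl_n$ by Kanade \cite{K}, using partition identities of Dousse and Konan, and for the symplectic algebras at all levels by Linshaw and Song \cite{LS}. We do not use these results, and our argument recovers them at level one. Theorem \ref{A} asserts in addition that the operators $p(A)$ satisfy no further relations. In type $C$ this can also be extracted from \cite{LS} and the bases of \cite{BPT}; we include that case because the same proof covers it. The new results are those in type $A$. We consider only the basic module throughout.

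Our main tool for Theorem \ref{A} is the realization of dual spaces by symmetric polynomials, due to Feigin and Stoyanovsky \cite{FS}. We combine it with initial ideals for weights that do not depend on the mode of a current, in the form given in \cite[\S1.5, \S2.3]{DFMM}; see also \cite{LM,M} for such degenerations of principal subspaces. The point is that a single weight on the matrix units gives a quadratic monomial degeneration of $\widetilde L(\mgl_n)$ which is compatible with passing to $\msl_n$ and to $\msp_n$. Theorem \ref{C} is reduced to a density statement about nilpotent operators with an invariant subspace.

The plan of the paper is the following. Section \ref{Prelim} fixes the notation. In Section \ref{SymPol} we find the initial ideal of $\widetilde L(\mgl_n)$, and in Section \ref{Modules} we deduce Theorem \ref{A} and Corollary \ref{B}. Section \ref{Geometry} contains the proof of Theorem \ref{C}. Section \ref{Examples} gives examples.

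\section{Preliminaries and generalities}\label{Prelim}

We work over $\bC$ and write $\bN=\{0,1,2,\dots\}$. Let $w_1,\dots,w_n$ be the standard basis of $W$ and let $E_{ij}\in\mgl_n$ be the matrix units.

\subsection{The Sato Grassmannian}
For $N\ge1$ put $V_N=t^{-N}V^+/t^NV^+$. The \emph{Sato Grassmannian} $\SGr$ consists of the subspaces $U\subset V$ such that, for some $N$,
\[
t^NV^+\subset U\subset t^{-N}V^+,\qquad \dim U/t^NV^+=nN.
\]
It is the union of the Grassmannians $\Gr(nN,V_N)$. Similarly, the semi-infinite wedge space $\cF$ of charge zero is the union of the spaces $\bigwedge^{nN}V_N$. We write $v_U\in\cF$ for a Pl\"ucker vector of $U$ and put $\vac=v_{V^+}$.

For $a\ge0$, let $\psi_{i,a}$ be the operator of wedging with $w_it^{-a-1}$, and let $\varphi_{i,a}$ be the contraction that removes $w_it^a$. These operators anticommute. They generate an exterior algebra, which acts freely on $\vac$ in the wedge space of all charges. Put $\psi_i(z)=\sum_a\psi_{i,a}z^a$ and $\varphi_i(z)=\sum_a\varphi_{i,a}z^a$. Since $p(E_{ij}t^{-m-1})$ sends $w_jt^b$ to $w_it^{b-m-1}$ for $0\le b\le m$ and kills the other basis vectors, we have
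\begin{equation}\label{fermions}
\sum_{m\ge0}p(E_{ij}t^{-m-1})z^m=\psi_i(z)\varphi_j(z)\quad\text{on }\cF.
\end{equation}
For $A\in\mgl_n\otimes t^{-1}\bC[t^{-1}]$, the vector $\exp(p(A))\vac$ is a Pl\"ucker vector of the graph
\begin{equation}\label{graph}
\Gamma(A)=\{x+(Ax)^-:\ x\in V^+\}.
\end{equation}

\subsection{The PBW degeneration}
For a subspace $\fa\subset\mgl_n$ put $S(\fa)=\Sym(\fa\otimes t^{-1}\bC[t^{-1}])$. This algebra is graded by \emph{degree} and \emph{energy}: the generator $xt^{-m}$ has degree $1$ and energy $m$. For $x\in\fa$ put
\[
x(z)=\sum_{m\ge0}(xt^{-m-1})z^m\in S(\fa)[[z]].
\]
We extend this notation multiplicatively to $P(z)$ for $P\in\Sym\fa$. Write $\widetilde L(\fa)=S(\fa)/\widetilde I(\fa)$. By definition,
\begin{equation}\label{intersection}
\widetilde I(\fa)=\widetilde I(\mgl_n)\cap S(\fa).
\end{equation}

For even $n$ put $i'=n+1-i$, and let $\epsilon_i=1$ for $i\le n/2$ and $\epsilon_i=-1$ otherwise. We take $\msp_n$ to be the span of the matrices $E_{ij}-\epsilon_i\epsilon_jE_{j'i'}$.

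Let $\g$ be $\msl_n$ or $\msp_n$. In both cases $E_{1n}$ is a highest root vector, and the $\widehat\g$-submodule of $\cF$ generated by $\vac$ is the basic module $L(\g)$. Its PBW filtration is given by the spans of products of at most $d$ elements of $\g\otimes t^{-1}\bC[t^{-1}]$ applied to $\vac$. We write the associated graded space as $L^a(\g)=S(\g)/I^a(\g)$. Let $\mathbb O\subset\g$ be the adjoint orbit of $E_{1n}$. It consists of matrices of rank one.

\begin{lem}\label{sandwich}
The ideal $I^a(\g)$ contains the coefficients of $e(z)^2$ for all $e\in\mathbb O$. It is contained in $\widetilde I(\g)$.
\end{lem}
\begin{proof}
The square of the current of a long root vector vanishes on an integrable highest weight module of level one. The modes of this current commute and the nonnegative ones kill $\vac$. This gives the first claim.

The second claim is proved in \cite[\S2.3]{FFR} as follows. Grade $\cF$ by the number of wedge factors from $V^-$. An element $A\in\g\otimes t^{-1}\bC[t^{-1}]$ acts as $p(A)$, which has degree one, plus an operator of degree zero. Suppose that a polynomial $P$ of degree $d$ vanishes in $L^a(\g)$. Then a lift of $P$ to the enveloping algebra sends $\vac$ to a vector with no component of degree $d$. That component is the image of $P$ in $\widetilde L(\g)$.
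\end{proof}

\subsection{Initial ideals}\label{initial}
Let $\Pi\subset\Pi_n$. Consider a polynomial ring whose variables are the coefficients of currents $X_\alpha(z)$, $\alpha\in\Pi$. Give every coefficient of $X_{(i,j)}(z)$ the weight
\[
\omega(i,j)=ij.
\]
The \emph{initial form} $\In P$ of a nonzero polynomial is its component of largest weight. For a subspace $I$, let $\In I$ be the span of the initial forms of its nonzero elements. Every nonzero $\omega$-homogeneous element of $\In I$ is itself an initial form, and $\In I$ is an ideal if $I$ is.

If $I$ is finite-dimensional, then $\dim\In I=\dim I$. Hence an ideal that is homogeneous for degree and energy has the same character as its initial ideal. In particular, two such ideals $I\subset I'$ with $\In I=\In I'$ coincide.

\section{Symmetric polynomials and the case of $\mgl_n$}\label{SymPol}

All dual spaces in this section are graded duals with respect to energy.

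\subsection{Quadratic monomial relations}
\begin{dfn}
For $\Pi\subset\Pi_n$, let $J_\Pi$ be the ideal generated by the coefficients of the series $X_\alpha(z)X_\beta(z)$ with $\alpha,\beta\in\Pi$ and $\alpha\le\beta$. The case $\alpha=\beta$ is included. Let $M_\Pi$ be the quotient of the polynomial ring by $J_\Pi$.
\end{dfn}
The ring $M_\Pi$ is graded by $\bN^\Pi$. The next lemma is standard, cf.\ \cite{FS} and \cite[\S2.3]{DFMM}.

\begin{lem}\label{monomial}
The component of $M_\Pi$ of multidegree $r$ has energy character
\[
q^{\sum_{\alpha\le\beta}r_\alpha r_\beta}\Big/\prod_\alpha(q)_{r_\alpha}.
\]
\end{lem}
\begin{proof}
To a functional $\xi$ on the component of multidegree $r$ of the polynomial ring, attach the polynomial
\[
f_\xi=\xi\Big(\prod_{\alpha}\prod_{a=1}^{r_\alpha}X_\alpha(z_{\alpha,a})\Big).
\]
This identifies the dual of the component with the polynomials that are symmetric in $z_{\alpha,1},\dots,z_{\alpha,r_\alpha}$ for every $\alpha$. The energy of $\xi$ is $\deg f_\xi+\sum r_\alpha$.

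The functional kills $J_\Pi$ if and only if $f_\xi$ vanishes whenever two distinct variables $z_{\alpha,a}$, $z_{\beta,b}$ with $\alpha\le\beta$ are set equal. By symmetry, this means that $f_\xi$ is divisible by
\[
\prod_\alpha\prod_{a<b}(z_{\alpha,a}-z_{\alpha,b})^2\ \prod_{\alpha<\beta}\prod_{a,b}(z_{\alpha,a}-z_{\beta,b}).
\]
This product has degree $\sum_{\alpha\le\beta}r_\alpha r_\beta-\sum r_\alpha$, and the formula follows.
\end{proof}

\subsection{The character of $\widetilde L(\mgl_n)$}
By \cite[\S2.2]{FFR}, the module $\widetilde L(\mgl_n)$ is a Feigin--Stoyanovsky type subspace for $\widehat{\msl}_{2n}$. Characters of such subspaces are known \cite{T}. We derive the form that we need directly. For $a\in\bN^n$ put $(q)_a=\prod_i(q)_{a_i}$ and $c(a)=\sum_i\binom{a_i}{2}$.

\begin{lem}\label{glchar}
The component of $\widetilde L(\mgl_n)$ of degree $d$ has energy character
\[
\sum_{\substack{a,b\in\bN^n\\ \sum a_i=\sum b_j=d}}q^{d+c(a)+c(b)}\,\frac{(q)_d}{(q)_a(q)_b}.
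\]
\end{lem}
\begin{proof}
Put $\Lambda_d=\bC[z_1,\dots,z_d]^{\mathfrak S_d}$. Let $\cA$ be the space of elements of $(\bC^n)^{\otimes d}[z_1,\dots,z_d]$ that are antisymmetric under simultaneous permutations of the tensor factors and the variables. Thus $\cA\simeq\bigwedge^d(\bC^n[z])$, and its Hilbert series is
\[
H(q)=\sum_{\sum a_i=d}q^{c(a)}/(q)_a.
\]

A functional $\xi$ on the degree $d$ part of the exterior algebra in the $\psi_{i,a}$ gives the element of $\cA$ with coordinates $\xi(\psi_{i_1}(z_1)\cdots\psi_{i_d}(z_d))$. Every element of $\cA$ arises in this way, and the same is true for the $\varphi_{j,b}$. A functional on $\widetilde L(\mgl_n)$ of degree $d$ is determined by its values on the series $E_{i_1j_1}(z_1)\cdots E_{i_dj_d}(z_d)$, and it extends to the whole exterior algebra. By \eqref{fermions}, the dual of the degree $d$ component is therefore the image of the multiplication map
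\[
\mu:\cA\otimes_{\Lambda_d}\cA\longrightarrow\big((\bC^n)^{\otimes d}\otimes(\bC^n)^{\otimes d}\big)[z_1,\dots,z_d].
\]
Here the energy is $d$ plus the degree in $z$.

The $\Lambda_d$-module $\cA$ is a graded direct summand of a free module of finite rank, so it is free. It is the set of invariants of an action of $\mathfrak S_d$ which extends semilinearly to the field $\bC(z_1,\dots,z_d)$. By Galois descent, a $\Lambda_d$-basis $\{f_k\}$ of $\cA$ is linearly independent over this field. Then so are the products $\mu(f_k\otimes f_l)$. Hence $\mu$ is injective, and its image has Hilbert series $(q)_dH(q)^2$.
\end{proof}

\subsection{The initial ideal}
We apply Subsection \ref{initial} to $S(\mgl_n)$ with $X_{(i,j)}=E_{ij}$.

\begin{prop}\label{glinitial}
One has $\In\widetilde I(\mgl_n)=J_{\Pi_n}$.
\end{prop}
\begin{proof}
By \eqref{fermions}, the ideal $\widetilde I(\mgl_n)$ contains the coefficients of
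\[
E_{ij}(z)E_{kl}(z)+E_{il}(z)E_{kj}(z).
\]
Let $i\le k$ and $j\le l$. The weight of the first summand exceeds that of the second by $(k-i)(l-j)$. If this number is zero, the two summands are equal. Hence $J_{\Pi_n}\subset\In\widetilde I(\mgl_n)$. It remains to check that $M_{\Pi_n}$ and $\widetilde L(\mgl_n)$ have the same character.

Let $r=(r_{ij})$ have row sums $a_i$, column sums $b_j$ and total sum $d$. Separating the pairs $\alpha\le\beta$ that lie in one row or one column, we get
\[
\sum_{\alpha\le\beta}r_\alpha r_\beta=d+c(a)+c(b)+\nu(r),\qquad \nu(r)=\sum_{i<k,\ j<l}r_{ij}r_{kl}.
\]
In view of Lemmas \ref{monomial} and \ref{glchar}, we need the identity
\begin{equation}\label{vandermonde}
\frac{(q)_d}{(q)_b}=\sum_r q^{\nu(r)}\prod_{i=1}^n\frac{(q)_{a_i}}{\prod_j(q)_{r_{ij}}},
\end{equation}
where $r$ runs over the matrices with row sums $a$ and column sums $b$.

This is a form of the $q$-Vandermonde identity. By MacMahon's theorem, the left side counts the words with $b_j$ letters $j$ by the number of pairs of positions whose letters are in strictly increasing order. Cut a word into consecutive blocks of lengths $a_1,\dots,a_n$, and let $r_{ij}$ be the number of letters $j$ in the $i$th block. There are $\nu(r)$ increasing pairs that meet two blocks. The pairs inside the blocks give the product in \eqref{vandermonde}.
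\end{proof}

\section{PBW graded basic modules}\label{Modules}

\subsection{Passing to a subspace of matrices}
Let $\fa\subset\mgl_n$ be a subspace. Suppose that it has a basis $\{Y_\alpha\}_{\alpha\in\Pi}$, where $\Pi\subset\Pi_n$, of the form
\begin{equation}\label{triangular}
Y_\alpha=E_\alpha+\big(\text{a combination of the }E_\beta\text{ with }\omega(\beta)<\omega(\alpha)\big).
\end{equation}
We apply Subsection \ref{initial} to $S(\fa)$ with $X_\alpha=Y_\alpha$. Let $m(\Pi)$ be the number of pairs $\alpha\le\beta$ in $\Pi$.

\begin{prop}\label{restriction}
Let $\mathbb O\subset\fa$ be a set of matrices of rank one. Let $Q\subset\Sym^2\fa$ be the span of their squares, and assume that $\dim Q\ge m(\Pi)$. Then $\widetilde I(\fa)$ is generated by the coefficients of the series $e(z)^2$, $e\in\mathbb O$. Moreover, $\In\widetilde I(\fa)=J_\Pi$.
\end{prop}
\begin{proof}
Let $I$ be the ideal generated by these coefficients. By \eqref{fermions}, the current of a rank one matrix acts as a product of two linear combinations of the anticommuting currents. Its square is zero, so $I\subset\widetilde I(\fa)$.

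Next we show that $\In\widetilde I(\fa)\subset J_\Pi$. Take a nonzero $P\in\widetilde I(\fa)$ and let $P_0(Y)$ be its initial form in $S(\fa)$. By \eqref{triangular}, its initial form in $S(\mgl_n)$ is $P_0(E)$. By \eqref{intersection} and Proposition \ref{glinitial}, we have $P_0(E)\in J_{\Pi_n}$. Now set all currents $E_\beta(z)$ with $\beta\notin\Pi$ equal to zero. This does not change $P_0(E)$, and it maps $J_{\Pi_n}$ onto $J_\Pi$. Hence $P_0\in J_\Pi$.

Finally we show that $J_\Pi\subset\In I$. Identify $\Sym^2\fa$ with the component of $S(\fa)$ of degree two and energy two. Then $Q\subset\widetilde I(\fa)$. By the previous paragraph, $\In Q$ lies in the span of the $m(\Pi)$ monomials $Y_\alpha Y_\beta$ with $\alpha\le\beta$. Since $\dim Q\ge m(\Pi)$, it is equal to this span. So for any $\alpha\le\beta$ there is $P\in Q$ with $\In P=Y_\alpha Y_\beta$. The coefficients of $P(z)$ lie in $I$, and their initial forms are the coefficients of $Y_\alpha(z)Y_\beta(z)$.

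We have obtained $J_\Pi\subset\In I\subset\In\widetilde I(\fa)\subset J_\Pi$. Both claims follow.
\end{proof}

\subsection{Types $A$ and $C$}
\begin{proof}[Proof of Theorem \ref{A} and Corollary \ref{B}]
We check the assumptions of Proposition \ref{restriction} for $\fa=\g$, with $\mathbb O$ the orbit of $E_{1n}$. In this case $Q$ is the irreducible $\g$-module $V_{2\theta}$ whose highest weight is twice the highest root.

For $\g=\msl_n$ take $Y_{ij}=E_{ij}$ for $i\ne j$ and $Y_{ii}=E_{ii}-E_{11}$ for $i\ge2$. Since $\omega(1,1)<\omega(i,i)$, condition \eqref{triangular} holds with $\Pi=\Pi(\msl_n)$. There are $\binom{n+1}{2}^2$ pairs $\alpha\le\beta$ in $\Pi_n$. The element $(1,1)$ is the least one, so it occurs in $n^2$ of them. On the other hand,
\[
\Sym^2W\otimes\Sym^2W^*\simeq V_{2\theta}\oplus(W\otimes W^*).
\]
Thus $m(\Pi)=\binom{n+1}2^2-n^2=\dim Q$.

For $\g=\msp_n$ take $Y_{ij}=E_{ij}-\epsilon_i\epsilon_jE_{j'i'}$ for $i+j>n+1$ and $Y_{ii'}=E_{ii'}$. We have
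\[
\omega(i,j)-\omega(j',i')=(n+1)(i+j-n-1),
\]
so \eqref{triangular} holds with $\Pi=\Pi(\msp_n)$. The pairs $(i,j)\le(k,l)$ in $\Pi$ correspond to the chains $1\le l'\le j'\le i\le k\le n$. Here $V_{2\theta}\simeq\Sym^4W$, and $m(\Pi)=\binom{n+3}4=\dim Q$.

In both cases Proposition \ref{restriction} and Lemma \ref{sandwich} give $I^a(\g)=\widetilde I(\g)$, which is Theorem \ref{A}. The initial ideal of $I^a(\g)$ is $J_{\Pi(\g)}$. The $Y_\alpha$ are weight vectors for the Cartan subalgebra, so passing to the initial ideal preserves the weight grading as well. Corollary \ref{B} now follows from Lemma \ref{monomial}.
\end{proof}

Together with \eqref{graph}, the theorem gives the following.

\begin{cor}\label{closure}
For $\g=\msl_n$ or $\msp_n$, the ind-variety $\Gr^a(\g)$ is the closure in $\SGr$ of the set of graphs $\Gamma(A)$ with $A\in\g\otimes t^{-1}\bC[t^{-1}]$.
\end{cor}

For $\g=\msp_n$ this closure was found in \cite[Theorem 4.9]{FFR}. It consists of the $T$-stable subspaces that are isotropic for the residue of the symplectic form. So that theorem describes $\Gr^a(\msp_n)$ itself. It remains to find the closure for $\msl_n$.

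\section{The degenerate affine Grassmannian of $\msl_n$}\label{Geometry}

Put
\[
\mathcal Y=\{U\in\SGr:\ TU\subset U,\ \tau|_U=0\}.
\]
Let $G_N\subset\Gr(nN,V_N)$ be the closure of the set of graphs $\Gamma(A)$, where $A$ is traceless and has a pole of order at most $N$. By Corollary \ref{closure},
\begin{equation}\label{chain}
\bigcup_NG_N\ \subset\ \Gr^a(\msl_n)\ \subset\ \SGr\cap\bP\big(\widetilde L(\msl_n)\big).
\end{equation}
We will show that the last set is contained in $\mathcal Y$ and that $\mathcal Y$ is contained in the first one.

\subsection{Lattices}
Let $\cO=\bC[[t]]$, $\cK=\bC((t))$, $W_\cK=W\otimes\cK$ and $L_0=W\otimes\cO$. A \emph{lattice} is a free $\cO$-submodule of $W_\cK$ of rank $n$. Since every $U\in\SGr$ contains some $t^NV^+$, we may replace $V$ by its completion
\[
L_0\oplus(W_\cK/L_0).
\]
This is an $\cO$-module on which $t$ acts as $T$. It carries the alternating $\cO$-multilinear form
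\[
\widehat\tau\big((x_1,y_1),\dots,(x_n,y_n)\big)=\sum_{i=1}^n\det(x_1,\dots,x_{i-1},y_i,x_{i+1},\dots,x_n)\in\cK/\cO,
\]
and $\tau=\Res\widehat\tau$. On a submodule, $\tau$ vanishes if and only if $\widehat\tau$ does, because one argument can be multiplied by any power of $t$.

Let $L_1\subset L_0\subset L_2$ be lattices with $\dim L_0/L_1=\dim L_2/L_0=d$, and let $A\in\mgl_n(\cK)$. Put
\[
U(L_1,L_2,A)=\{(x,\ Ax+y \bmod L_0):\ x\in L_1,\ y\in L_2\}.
\]
This is a $T$-stable point of $\SGr$. If $N\ge d$ and $t^NA\in\mgl_n(\cO)$, it lies in $\Gr(nN,V_N)$. It does not change when we add to $A$ an operator that maps $L_1$ into $L_2$. For $d=0$ it is the graph of the polar part of $A$, which we also denote by $\Gamma(A)$.

Every $T$-stable $U\in\SGr$ has this form. Indeed, let $L_1$ be the projection of $U$ to the first summand and let $L_2/L_0$ be its intersection with the second. The dimension condition in the definition of $\SGr$ says that $\dim L_0/L_1=\dim L_2/L_0$. The submodule $U$ is determined by a homomorphism $L_1\to W_\cK/L_2$, which lifts to $W_\cK$ because $L_1$ is free.

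\begin{lem}\label{isotropy}
The point $U(L_1,L_2,A)$ lies in $\mathcal Y$ if and only if
\begin{equation}\label{conditions}
t^dL_2\subset L_1\qquad\text{and}\qquad t^d\tr A\in\cO.
\end{equation}
\end{lem}
\begin{proof}
Choose a basis $x_1,\dots,x_n$ of $L_1$. Then $\det(x_1,\dots,x_n)$ is $t^d$ times a unit. The submodule is generated by the vectors $(x_i,Ax_i)$ and the vectors $(0,y)$, $y\in L_2$. It suffices to evaluate $\widehat\tau$ on generators.

If at least two arguments are of the second kind, then every determinant has a zero column. If none is, the value is zero or $\pm\tr A\cdot\det(x_1,\dots,x_n)$. This gives the second condition in \eqref{conditions}. Suppose that exactly one argument is $(0,y)$, where $y=\sum c_ix_i$ with $c_i\in\cK$. The possible nonzero values are $\pm c_i\det(x_1,\dots,x_n)$. They all lie in $\cO$ if and only if $t^dy\in L_1$.
\end{proof}

\subsection{Linear equations}
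\begin{prop}\label{linear}
One has $\SGr\cap\bP(\widetilde L(\msl_n))\subset\mathcal Y$.
\end{prop}
\begin{proof}
The operator $T$ and the form $\tau$ descend to $V_N$, and $T$ is nilpotent there. Let $D_T$ be the derivation of $\bigwedge V_N$ induced by $T$, and let $\iota_\tau$ be the contraction with $\tau$. Expanding in a basis of $V_N$ that extends a basis of $U\in\Gr(nN,V_N)$, we see that
\[
D_Tv_U=0\iff TU\subset U,\qquad \iota_\tau v_U=0\iff\tau|_U=0.
\]
So $\mathcal Y\cap\Gr(nN,V_N)$ is cut out by equations that are linear in $v_U$.

A symmetric algebra is spanned by powers of linear elements. Hence $\widetilde L(\msl_n)$ is spanned by the vectors $\exp(p(A))\vac=v_{\Gamma(A)}$ with $A$ traceless. By Lemma \ref{isotropy}, these graphs lie in $\mathcal Y$. If $v_U\in\widetilde L(\msl_n)$, then $v_U$ is a combination of finitely many such vectors. All of them lie in $\bigwedge^{nN}V_N$ for some $N$, and so $v_U$ satisfies the same linear equations.
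\end{proof}

\subsection{Regular points}
\begin{dfn}
Let $d\ge1$. A pair of lattices $(L_1,L_2)$ as above is \emph{regular} if $L_2/L_1\simeq(\cO/t^d)^2$ and $L_0/L_1\simeq\cO/t^d$.
\end{dfn}

\begin{lem}\label{regular}
Let $(L_1,L_2)$ be regular and let $t^d\tr A\in\cO$. If $N\ge d$ and $t^NA\in\mgl_n(\cO)$, then $U(L_1,L_2,A)\in G_N$.
\end{lem}
\begin{proof}
The ring $\cO/t^d$ is self-injective, so $L_0/L_1$ is a direct summand of $L_2/L_1$. The surjection $L_2/t^dL_2\to L_2/L_1$ splits, because its target is free over $\cO/t^d$. Lift to $L_2$ a basis adapted to these splittings and multiply its first vector by $t^d$. We obtain a basis $e_1,\dots,e_n$ of $L_0$ with
\[
L_2=\langle t^{-d}e_1,e_2,e_3,\dots,e_n\rangle,\qquad L_1=\langle e_1,t^de_2,e_3,\dots,e_n\rangle.
\]
Let $P_{ij}\in\mgl_n(\cO)$ be the matrix units in this basis. The operator $(\tr A)P_{11}$ maps $L_1$ into $L_2$ and has a pole of order at most $d$. Subtracting it from $A$, we may assume that $\tr A=0$.

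For $s\in\bC^\times$ put $A_s=A+s^{-1}t^{-d}P_{12}$. This operator is traceless and has a pole of order at most $N$, so $\Gamma(A_s)\in G_N$. Since $t^{-d}P_{12}L_1\subset L_0$, the graph $\Gamma(A_s)$ contains the subspace
\[
U'=\{(x,Ax):\ x\in L_1\},
\]
which does not depend on $s$. A basis of $\Gamma(A_s)/U'$ is given by the vectors
\[
\big(st^je_2,\ sAt^je_2+t^{j-d}e_1\big),\qquad 0\le j<d.
\]
As $s\to0$ they tend to the vectors $(0,t^{j-d}e_1)$, which form a basis of $U(L_1,L_2,A)/U'$. Hence $U(L_1,L_2,A)=\lim_{s\to0}\Gamma(A_s)$.
\end{proof}

\subsection{Technical lemma}
Let $E$ be a vector space of dimension $2d$, $d\ge1$. Let $\cN(E)$ be the variety of pairs $(X,E')$, where $X$ is an operator on $E$ with $X^d=0$ and $E'\subset E$ is an $X$-stable subspace of dimension $d$. We regard $E$ as a $\bC[X]$-module. Call a pair \emph{regular} if $X$ has Jordan type $(d,d)$ and $E'$ is cyclic.

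\begin{lem}\label{dense}
The regular pairs are dense in $\cN(E)$.
\end{lem}
\begin{proof}
We use induction on $d$. For $d=1$ every pair is regular. Let $d\ge2$ and let $Z$ be the closure of the set of regular pairs.

\emph{Step 1: if $E'\not\subset XE$, then $(X,E')\in Z$.} We first find a subspace $E_1\subset E$ of codimension two such that
\begin{equation}\label{E1}
XE\subset E_1\subset\ker X^{d-1},\qquad \dim(E'\cap E_1)=d-1.
\end{equation}
Let $B$ and $C$ be the annihilators in $(E/XE)^*$ of $E'$ and of $\ker X^{d-1}$. The subspace $B$ is proper by assumption. It is nonzero by Nakayama's lemma, because $E'\ne E$. We need a plane in $(E/XE)^*$ that contains $C$ and meets $B$ in a line.

The dimension of $C$ is the number of Jordan blocks of size $d$, so it is at most two. If it equals two, then $X$ has type $(d,d)$ and $(E/XE)^*$ itself is such a plane. Otherwise take the span of a nonzero vector of $B$ and a vector outside $B$, chosen so that one of them spans $C$ if $C\neq0$. This proves that $E_1$ exists.

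Write $E=E_1\oplus\bC e_1\oplus\bC e_2$ with $e_1\in E'$. Consider the vector bundle over $\cN(E_1)$ whose points are the collections
\[
(Y_1,F_1)\in\cN(E_1),\qquad y_1\in F_1,\qquad y_2\in E_1.
\]
Given such a collection, extend $Y_1$ to an operator $Y$ on $E$ by $Ye_i=y_i$, and put $F=F_1\oplus\bC e_1$. Then $YE\subset E_1$, so $Y^d=0$ and $(Y,F)\in\cN(E)$. By \eqref{E1}, the pair $(X,E')$ is obtained in this way.

Suppose that $(Y_1,F_1)$ is regular. A general $y_1$ generates $F_1$. It is then part of a basis of the free $\bC[t]/t^{d-1}$-module $E_1$, so a general pair $y_1,y_2$ generates $E_1$. In that case $e_1$ generates $F$, and $e_1,e_2$ generate $E$. Since $Y^d=0$ and $\dim E=2d$, the pair $(Y,F)$ is regular. By the induction hypothesis such collections are dense in the vector bundle. Hence $(X,E')\in Z$.

\emph{Step 2: the general case.} Let $a$ be the least integer with $X^aE'=0$. We use descending induction on $a\le d$. By Step 1 we may assume that $E'\subset XE$. This forces $a<d$, so the case $a=d$ is settled.

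Choose $v\in E'$ with $X^{a-1}v\ne0$, and choose $w\in E$ with $Xw=v$. The submodule generated by $v$ has dimension $a<d$. It therefore lies in a submodule $F\subset E'$ of codimension one, and $XE'\subset F$. Write $E'=F\oplus\bC v'$ and put
\[
E'_s=F\oplus\bC(v'+sw),\qquad s\in\bC.
\]
We have $X(v'+sw)=Xv'+sv\in F$ and $X^a(v'+sw)=sX^{a-1}v$. So $E'_s$ is an $X$-stable subspace of dimension $d$, and $X^aE'_s\ne0$ for $s\ne0$. By induction, $(X,E'_s)\in Z$ for $s\neq0$. Hence $(X,E'_0)\in Z$.
\end{proof}

\subsection{End of the proof}
\begin{prop}\label{approx}
Every point of $\mathcal Y$ lies in some $G_N$.
\end{prop}
\begin{proof}
Write the point as $U=U(L_1,L_2,A)$, so that \eqref{conditions} holds. Choose $N\ge\max(d,1)$ with $t^NA\in\mgl_n(\cO)$. If $d=0$, then $U$ is the graph of a traceless polar part. Let $d\ge1$. We will deform the two lattices to a regular pair and keep $A$ fixed.

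Put $E=L_2/L_1$. By \eqref{conditions}, the operator $t$ and the subspace $L_0/L_1$ form a point $\xi_0\in\cN(E)$. Choose a basis $f_1,\dots,f_n$ of $L_2$ and let $\bar f_i\in E$ be the images. For $\xi=(X,E')\in\cN(E)$ define a linear map
\[
\pi_\xi:L_2\to L_2/t^dL_2\to E,\qquad t^jf_i\mapsto X^j\bar f_i.
\]
It intertwines $t$ with $X$, and $\pi_{\xi_0}$ is the natural projection. Fix a vector space complement $H$ to $L_1$ in $L_2$. On an open neighbourhood $\Omega$ of $\xi_0$ the map $\pi_\xi|_H$ is bijective. For $\xi\in\Omega$ we obtain lattices
\[
\ker\pi_\xi\subset\pi_\xi^{-1}(E')\subset L_2,
\]
each of codimension $d$ in the next one.

We now move the middle lattice back to $L_0$. After shrinking $\Omega$, choose vectors $c_i(\xi)\in E'$ that depend regularly on $\xi$ and satisfy $c_i(\xi_0)=\pi_{\xi_0}(w_i)$. Define $g_\xi\in\mgl_n(\cK)$ by
\[
g_\xi w_i=w_i-(\pi_\xi|_H)^{-1}\big(\pi_\xi(w_i)-c_i(\xi)\big).
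\]
Then $g_{\xi_0}=1$ and $g_\xi L_0\subset\pi_\xi^{-1}(E')$. The lattices $L_0$ and $\pi_\xi^{-1}(E')$ have the same codimension in $L_2$, so $\det g_\xi\in\cO$. Its constant term is a regular function of $\xi$ which equals $1$ at $\xi_0$. After shrinking $\Omega$ again, $\det g_\xi$ is a unit, and therefore $g_\xi L_0=\pi_\xi^{-1}(E')$. Put
\[
L_1(\xi)=g_\xi^{-1}\ker\pi_\xi,\qquad L_2(\xi)=g_\xi^{-1}L_2.
\]
Then $L_1(\xi)\subset L_0\subset L_2(\xi)$, and both codimensions are equal to $d$.

The subspaces $L_1(\xi)/t^dL_0$ and $L_2(\xi)/L_0$ are the kernels of the maps
\[
\pi_\xi g_\xi:L_0/t^dL_0\to E,\qquad g_\xi:t^{-d}L_0/L_0\to t^{-d}L_2/L_2.
\]
These maps depend regularly on $\xi$ and have constant rank. Thus
\[
\xi\mapsto U_\xi=U(L_1(\xi),L_2(\xi),A)
\]
is a morphism $\Omega\to\Gr(nN,V_N)$ with $U_{\xi_0}=U$.

The map $\pi_\xi g_\xi$ identifies the $\cO$-module $L_2(\xi)/L_1(\xi)$ with $(E,X)$, and its submodule $L_0/L_1(\xi)$ with $E'$. So if $\xi$ is regular, then the pair of lattices is regular, and $U_\xi\in G_N$ by Lemma \ref{regular}. By Lemma \ref{dense}, such $\xi$ are dense in $\Omega$. Since $G_N$ is closed, it contains $U$.
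\end{proof}

Theorem \ref{C} follows from \eqref{chain} and Propositions \ref{linear} and \ref{approx}. \qed

\section{Examples}\label{Examples}

\subsection{The case $n=2$}
Here $\tau(v_1,v_2)=\Res\det(v_1,v_2)$ is a symplectic form on $V$, and Theorem \ref{C} is the description of $\Gr^a(\msl_2)$ given in \cite[\S4]{FFR}. The poset $\Pi(\msl_2)$ consists of two incomparable elements $(1,2)$, $(2,1)$ and the element $(2,2)$ above them. Omitting the Cartan weights, Corollary \ref{B} becomes the formula of \cite{F1}:
\[
\ch L^a(\msl_2)=\sum_{a,b,c\ge0}u^{a+b+c}\,\frac{q^{a^2+b^2+c^2+ac+bc}}{(q)_a(q)_b(q)_c}.
\]

\subsection{Boundary points}
One might expect $\Gr^a(\msl_n)$ to consist of the points $U(L_1,L_2,A)$ for which $A$ can be chosen traceless. Both inclusions fail.

\begin{example}\label{ex1}
Let $d=1$. Then $L_2=L_0+\bC t^{-1}w$ and $L_1=\{x\in L_0:\ \eta(x(0))=0\}$ for some nonzero $w\in W$ and $\eta\in W^*$. By Lemma \ref{isotropy}, the point $U(L_1,L_2,0)$ lies in $\Gr^a(\msl_n)$ if and only if $\eta(w)=0$.
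\end{example}

\begin{example}\label{ex2}
Let $L_1=tL_0$ and $L_2=t^{-1}L_0$, so that $d=n$. The operator $A$ is defined modulo $t^{-2}\mgl_n(\cO)$, and \eqref{conditions} says only that $\tr A$ has a pole of order at most $n$. Thus for $n\ge3$ the point given by the scalar matrix $A=t^{-3}$ is a limit of graphs of traceless matrices, although it has no traceless representative.
\end{example}

\subsection{Orthogonal algebras}
Theorem \ref{A} has no direct orthogonal analogue. The basic module of $\widehat{\mso}_n$, $n\ge5$, is the even part of the Fock space of $n$ neutral fermions. Its component of energy two has dimension $\binom n4+n^2$. The analogue of $\widetilde L$ is the subalgebra of the exterior algebra generated by the coefficients of the series $\psi_i(z)\psi_j(z)$. Its component of energy two has dimension $\binom n4+\binom n2$, which is smaller.

\end{document}
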